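\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{When Transfers Are a Last Resort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo (2025) shows that a Sender who can both pay and persuade a long-lived Receiver has an optimal contract in which \emph{transfers are a last resort}: any payment is followed by full disclosure forever. I determine how far this extends. Under informative monitoring, it holds for all payoffs and Markov chains if and only if monitoring identifies actions, transfer costs are linear, and the players are equally patient. It therefore survives moral hazard, while its conjectured extension to nonlinear costs is false. Whenever monitoring is perfect or discount factors differ, I find the exact bound on Receiver's stakes up to which it holds. I also extend it to many Receivers, to action-dependent states, and to contracts that need not be optimal.
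\end{abstract}

\section{Introduction}

A platform that wants a driver to accept unattractive rides can reward her in two currencies. It can give her money, or it can tell her more about future rides. Luo (2025) asks in which order these should be used. His main theorem says that, whatever the payoffs and the Markov chain of states, some optimal contract treats transfers as a last resort. Once Sender has paid anything, he reveals the state in every later period.

That theorem places no restriction on payoffs, but it fixes the contracting technology. Actions are observed perfectly, transfers have a linear cost up to a large cap, and the players are equally patient. There is one Receiver, and she cannot affect the state. In practice a platform may see ratings instead of effort, and it deals with many drivers, some of whom cannot wait for their pay. Luo (2025, Section 7) conjectures an extension to differentiable nonlinear costs. He leaves moral hazard and multiple Receivers open, and suggests that an approximate version might hold under moral hazard.

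Which of these assumptions drive the result? When one of them fails, how much of the result remains?

Theorem \ref{t:iff} answers the first question. Suppose monitoring carries some information about actions. Then the conclusion holds for all payoffs and Markov chains if and only if three conditions are met: no action can be statistically mimicked by a mixture of the others, the cost of transfers is linear, and the discount factors are equal. In particular, the conclusion holds exactly under moral hazard, at every discount factor, even if all signals have full support.

Theorem \ref{t:threshold} addresses the second question. Receiver's \emph{stakes} are the most she can gain in one period by changing her action. Suppose monitoring is perfect or the discount factors differ, and set aside a case in which optimal contracts need not exist. The conclusion then holds for all games with stakes at most $R>0$ if and only if
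\[
R\le \frac{q\Lambda}{1-\delta_R+q\delta_R}.
\]
Here $\delta_R$ is Receiver's discount factor and $q$ is the smallest probability that a deviation leaves conclusive evidence. The number $\Lambda$ is the largest average wage that Sender can promise from tomorrow on at a marginal cost no higher than that of a first cent today. In Luo's model the condition says that the cap on transfers must be at least the stakes. With equal discounting, every strictly convex cost gives $\Lambda=0$, which refutes the conjecture.

The reason behind both theorems is that unpaid money is a bond. When the bond is large, the threat of losing it makes Receiver obey whatever she knows, and secrecy has no further use. Linear costs and equal patience make the bond free to build. Identification lets Sender put it at risk against every deviation.

Two further results strengthen the conclusion itself. Proposition \ref{p:every} shows that in \emph{every} optimal contract, play is ex post efficient after any payment. Theorem \ref{t:many} allows many Receivers, general spaces, private monitoring, and states that respond to actions. It shows that every obedient contract with bounded payments, optimal or not, is equivalent to one in which no Receiver is paid before she is told everything.

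Section 2 sets up the model, and Section 3 proves the two characterizations. Section 4 concerns all optimal contracts, Section 5 treats many Receivers, and Section 6 says what remains open. The longer proofs of lemmas are in Appendix A.

\subsection{Related Literature}

The closest work is Luo (2025), whose Theorem 1 is the strongest earlier result of this kind that I know of. His model adds transfers to a literature in which persuasion (Kamenica and Gentzkow, 2011) serves as a dynamic reward; see Ely and Szydlowski (2020), Ball (2023), and Zhao, Mezzetti, Renou and Tomala (2024). Castiglioni and Chen (2024) study the joint design of information and contracts in a static problem. I borrow two of Luo's ideas. My spot contract adapts his pullback construction to moral hazard, and Step 2 of my main proof adapts his squeezing argument.

Deferred pay as a bond goes back to Becker and Stigler (1974) and Lazear (1979). Ray (2002) proves a general backloading theorem. Clementi and Hopenhayn (2006) show that, with equal discounting, payouts can wait until the first best is reached. Opp and Zhu (2015) show how an impatient agent changes contract dynamics. In none of these papers does the principal design the agent's information.

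The identification condition is the implementability condition of Hermalin and Katz (1991); Rahman (2012) develops it for many agents. Mean-zero scores are familiar from Cr\'emer and McLean (1988), and the reduction to recommendations follows Myerson (1986). My counterexamples treat multipliers as Pareto weights (Marcet and Marimon, 2019) that move with likelihood ratios (Holmstr\"om, 1979).

\section{Model}

\subsection{The Stage Game}

The players are Sender (he) and Receiver (she). I split the primitives into two groups, because the results fix the first and quantify over the second.

A \emph{technology} consists of a finite set $A$ of at least two actions, a finite set $Y$ of signals, a monitoring rule $\pi:A\to\Delta(Y)$, discount factors $\delta_S,\delta_R\in(0,1)$, and a cost of transfers $c:[0,\infty)\to[0,\infty]$. The cost is convex, lower semicontinuous, finite near zero, and equal to zero exactly at zero. A cap on transfers is expressed by $c=\infty$ above the cap. Write $\delta=\delta_R$ and $r=\delta_R/\delta_S$.

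A \emph{game} consists of an exogenous Markov chain $(\theta_\xi)_{\xi\ge0}$ on a finite set $\Theta$, and payoffs $u,v:A\times\Theta\to\mathbb R$. Its \emph{stakes} are $\max_{\theta,a,a'}[u(a,\theta)-u(a',\theta)]$. Each period $\xi$ runs as follows.
\begin{enumerate}
\item Sender observes $\theta_\xi$ and sends a message, which includes a recommendation $a_\xi$.
\item Receiver privately chooses an action $a$, and a public signal $y_\xi\sim\pi(\cdot|a)$ is drawn.
\item Sender pays $t_\xi\ge0$. Receiver gets $u(a,\theta_\xi)+t_\xi$ and Sender gets $v(a,\theta_\xi)-c(t_\xi)$.
\end{enumerate}
Receiver observes neither the state nor $u(a,\theta_\xi)$.

Let $Y(a)$ be the support of $\pi(\cdot|a)$. Receiver is \emph{caught} if $y_\xi\notin Y(a_\xi)$. Put
\[
q=\min_{a\ne a'}\pi\big(Y\setminus Y(a)\,\big|\,a'\big).
\]

\begin{definition}
Monitoring is \emph{informative} if the distributions $\pi(\cdot|a)$ are not all equal. It \emph{identifies actions} if none of them is a convex combination of the others. It is \emph{perfect} if $q=1$.
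\end{definition}

If monitoring identifies actions, separating hyperplanes give a \emph{score} $\phi:A\times Y\to[-B,B]$ such that
\begin{equation}\label{e:score}
\sum_y\pi(y|a)\phi(a,y)=0,\qquad \sum_y\pi(y|a')\phi(a,y)\le-1\quad\text{for all }a'\ne a.
\end{equation}

Let $k=c'_+(0)$ be the cost of a first cent. For real $\lambda$, define
\[
\tau(\lambda)=\sup\{t>0:\ c(t)<\infty,\ c'_-(t)\le\lambda\},\qquad
P(\lambda)=\sum_{j\ge0}\delta^j\tau(\lambda r^j),
\]
where $\sup\varnothing=0$. I use three elementary consequences of convexity.
\begin{enumerate}[label=(C\arabic*)]
\item $\tau$ is nondecreasing and right-continuous. It is zero if $\lambda<k$ or $\lambda\le0$.
\item When finite, $\tau(\lambda)$ is the largest maximizer of $\lambda t-c(t)$, and for all but countably many $\lambda$ it is the only one. Zero is a maximizer if and only if $\lambda\le k$.
\item If $t\le t'$, then $c(t')\ge c(t)+k(t'-t)$. If also $t'\le\tau(\lambda)$, then $c(t')\le c(t)+\lambda(t'-t)$.
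\end{enumerate}
Luo's model is the case $q=1$, $r=1$, and $c(t)=kt$ up to a cap that is large relative to the game.

\subsection{Dynamics}

Sender commits to a \emph{contract} $\sigma$. The public history lists past messages, signals and payments. The contract draws each message, from a standard Borel space, given the public history and the current state. It draws each payment given the public history, including the current message and signal. If Receiver follows the recommendations, the payoffs are
\[
U(\sigma)=\E\sum_{\xi\ge0}\delta^\xi\big[u(a_\xi,\theta_\xi)+t_\xi\big],\qquad
V(\sigma)=\E\sum_{\xi\ge0}\delta_S^\xi\big[v(a_\xi,\theta_\xi)-c(t_\xi)\big].
\]
A contract is \emph{obedient} if $U<\infty$ and, after almost every on-path history, following all remaining recommendations is optimal for Receiver. It is \emph{optimal} if it maximizes $V$ among obedient contracts. Signals depend only on actions, so Receiver's belief given the public history does not depend on how she has acted.

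Call a contract \emph{simple} if it uses finitely many messages and payments at each history and, once Receiver is caught, stops paying and informing her. From then on it recommends her myopic best replies. \emph{Every contract constructed outside Section 5 uses this punishment.}

In a simple contract, let $n$ be an on-path history that ends with the date-$\xi$ message, and let $a$ be the recommendation. Let $w(n,y)$ be Receiver's value from the payment $t_\xi$ onward after signal $y$. If she is caught, this is
\[
\underline w(n)=\sum_{j\ge1}\delta^j\max_{a'}\E[u(a',\theta_{\xi+j})\mid n].
\]
A one-shot deviation to $a'$ is unprofitable when
\begin{equation}\label{e:IC}
\sum_y\big[\pi(y|a)-\pi(y|a')\big]w(n,y)\ \ge\ \E[u(a',\theta_\xi)-u(a,\theta_\xi)\mid n].\tag{IC}
\end{equation}
A simple contract is \emph{direct} if its messages are just recommendations and its payments are deterministic functions of the public history.

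\begin{lemma}\label{l:direct}
A simple contract with $U<\infty$ is obedient if and only if \eqref{e:IC} holds for all on-path $n$ and all $a'$. For every obedient contract, there is an obedient direct contract with the same law of $(a_0,y_0,\dots,a_\xi,y_\xi,\theta_\xi)$ for each $\xi$, which pays the original $\E[t_\xi\mid a_0,y_0,\dots,a_\xi,y_\xi]$. It has the same $U$ and weakly higher $V$.
\end{lemma}

\begin{lemma}\label{l:exist}
Suppose $P(\lambda)<\infty$ for every $\lambda$, as is true under any cap. For each real $\nu$, some obedient contract maximizes $V+\nu U$. Moreover, among optimal contracts there is a direct one whose sequence $(\E t_0,\E t_1,\dots)$ is lexicographically smallest.
\end{lemma}

\section{Timing of Payments}

The first part of the next definition is Luo's.

\begin{definition}
\emph{Transfers are a last resort} in a contract if, almost surely, $t_\xi>0$ implies that at every date $\zeta>\xi$ Receiver knows $\theta_\zeta$ when she acts. A game has the \emph{last-resort property} if this is true of some optimal contract.
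\end{definition}

\begin{theorem}\label{t:iff}
Fix a technology. Every game has the last-resort property if and only if either monitoring is uninformative, or all of the following hold:
\begin{enumerate}
\item monitoring identifies actions;
\item $c(t)=kt$ for all $t\ge0$;
\item $\delta_S=\delta_R$.
\end{enumerate}
\end{theorem}

Under uninformative monitoring payments are useless, so that case is trivial. Theorem \ref{t:iff} follows from a quantitative result. Define
\[
R^*=\sup\{R>0:\text{ every game with stakes at most $R$ has the last-resort property}\},
\]
again with $\sup\varnothing=0$, and put
\[
\Lambda=(1-\delta)P(kr),\qquad \bar R=\frac{q\Lambda}{1-\delta+q\delta}.
\]
If $r<1$, then $\Lambda=0$. If $r=1$, then $\Lambda=\tau(k)$ is the length of the initial linear piece of $c$. If $r>1$, the identity $P(\lambda)=\tau(\lambda)+\delta P(\lambda r)$ and monotonicity show that $P$ is finite either at all $\lambda>0$ or at none. Call the technology \emph{regular} unless $r>1$ and $P(1)=\infty$.

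\begin{theorem}\label{t:threshold}
Suppose monitoring is informative.
\begin{enumerate}
\item If the technology is regular, and either monitoring is perfect or $\delta_S\ne\delta_R$, then $R^*=\bar R$. The supremum is attained when it is positive and finite.
\item Let $\delta_S=\delta_R$. If monitoring does not identify actions, then $R^*=0$. If it does, then
\[
\Lambda/\gamma\ \le\ R^*\ \le\ \Lambda/(1-\delta),
\]
where $\gamma<\infty$ depends only on $\pi$.
\item If the technology is not regular, then $R^*=0$.
\end{enumerate}
\end{theorem}

The games that give the upper bounds in (1) and (2) do have optimal contracts. Each of those contracts, with positive probability, pays Receiver and later conceals the state. In (3), by contrast, the failure is one of existence.

An example shows why curvature matters. Let monitoring be perfect, $r=1$, and $c(t)=t+\varepsilon t^2$. A ride is worth $1$ or $-3$ to the driver with equal probability, independently over time. Rejecting it gives her $0$ and costs the platform a large amount. To have every ride accepted, the platform must pay $1$ per period on average. By strict convexity, the only cheapest way is to pay exactly $1$ in every period. This wage suffices if the platform says nothing, and it fails as soon as a bad ride is revealed. A more patient Receiver restores the result for moderate stakes. For instance, if $q=1$, $c(t)=t+t^2/2$ and $1<r<1/\delta$, then $R^*=(r-1)/(1-\delta r)$.

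Under a cap, convexity of $c$ is no restriction. Let $c_0$ be continuous on $[0,C]$, zero at zero and positive elsewhere, and let $c$ be its convex envelope. A contract costs at least as much under $c_0$ as under $c$. Conversely, each payment $t$ can be replaced by a lottery with mean $t$ and expected $c_0$-cost $c(t)$, and zero payments stay zero. Hence $c_0$ and $c$ have the same $R^*$. With perfect monitoring and equal discounting, this threshold is the largest minimizer of the average cost $c_0(t)/t$ on $(0,C]$, or zero if there is none. So Luo's conjecture is true for concave costs with a large cap and false for strictly convex ones.

\begin{proof}[Proof of Theorems \ref{t:iff} and \ref{t:threshold}]
Steps 1 and 2 give the lower bounds on $R^*$. Steps 3 and 4 give the upper bounds.

\medskip\noindent\textbf{Step 1: equal patience.}
Let $r=1$, and define the surplus
\[
S(\sigma)=\E\sum_{\xi\ge0}\delta^\xi\big[v(a_\xi,\theta_\xi)+ku(a_\xi,\theta_\xi)\big].
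\]
By (C3), $V\le S-kU$, with equality if payments never exceed $\Lambda$.

\begin{lemma}[Promotion Lemma]\label{l:promotion}
Let $r=1$ and let monitoring identify actions. There is a constant $\gamma$, depending only on $\pi$ and equal to $1$ if $q=1$, with the following property. For every game with stakes at most $R$ and every obedient $\sigma$, there is an obedient $\sigma'$ in which transfers are a last resort, payments are at most $\gamma R$, $S(\sigma')\ge S(\sigma)$, and $U(\sigma')\le U(\sigma)$.
\end{lemma}

The contract $\sigma'$ pays nothing until a random date, which may never come. It then makes one payment and switches forever to a stationary \emph{spot contract}. The spot contract reveals the state, recommends an action that maximizes $v+ku$, and pays a bonus based on the score.

Suppose $0<\gamma R\le\Lambda$. Apply Lemma \ref{l:exist} to the cost $kt$ capped at $\gamma R$. This gives a maximizer of $S-kU$ among obedient contracts with payments at most $\gamma R$. By Lemma \ref{l:promotion}, it maximizes $S-kU$ among all obedient contracts, and it can be chosen so that transfers are a last resort. For this contract $V=S-kU$, so it is optimal. Hence $R^*\ge\Lambda/\gamma$.

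\medskip\noindent\textbf{Step 2: a more patient Receiver.}
Let $r>1$, let the technology be regular, and let the stakes be at most $\bar R$. Call a contract for dates $j=1,2,\dots$ a \emph{pension} if it reveals the state, draws each recommendation given only the date and the current state, and pays deterministic amounts of at least $\tau(kr^j)$ with finite present value.

\begin{lemma}\label{l:pension}
Under these assumptions, every pension is obedient.
\end{lemma}

To see this, note that the payments from any date onward are worth at least $P(kr)=\Lambda/(1-\delta)$. A one-shot deviation gains at most $\bar R$ today, and it affects nothing else unless Receiver is caught. That happens with probability at least $q$. She then loses all payments and gains at most $\bar R$ in each later period, a net loss of at least $(\Lambda-\delta\bar R)/(1-\delta)\ge0$. The lemma follows because the definition of $\bar R$ gives
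\begin{equation}\label{e:Rbar}
\bar R=q\,\frac{\Lambda-\delta\bar R}{1-\delta}.
\end{equation}

Now take the lexicographically smallest optimal direct contract from Lemma \ref{l:exist}. Let $h$ be an on-path history that ends with a payment $t>0$ at date $\xi$. Put
\[
m_j=\E[t_{\xi+j}\mid h],\qquad \hat m_j=\max\{m_j,\tau(kr^j)\},\qquad \Delta=\sum_{j\ge1}\delta^j(\hat m_j-m_j)<\infty.
\]
Consider the pension that pays $\hat m_j$ and reproduces, for each $j$, the law of $(\theta_{\xi+j},a_{\xi+j})$ given $h$. Switching to it after $h$ raises Receiver's value at $h$ by $\Delta$. By Jensen's inequality and (C3), it lowers Sender's value at $h$ by at most
\[
\sum_{j\ge1}\delta_S^j\big[c(\hat m_j)-c(m_j)\big]\le\sum_{j\ge1}\delta_S^jkr^j(\hat m_j-m_j)=k\Delta.
\]

Suppose $\Delta>0$. Make the switch publicly with probability $\varepsilon=\min\{1,t/\Delta\}$, and cut the payment at $h$ by $\varepsilon\Delta$. Receiver's value at $h$ is unchanged, so the contract remains obedient. The cut saves Sender at least $k\varepsilon\Delta$, so the contract remains optimal. But it is lexicographically smaller, a contradiction.

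Thus $\Delta=0$ at every such $h$. Make the switch for sure at every history that ends with the first positive payment. Receiver's values up to those histories are unchanged, and Sender's payoff does not fall. The resulting contract is optimal, and transfers are a last resort. Hence $R^*\ge\bar R$.

\medskip\noindent\textbf{Step 3: test games.}
Let monitoring be informative. Fix $R>0$, an action $a^\star$, and numbers $\ell\in[0,R)$ and $L>0$. Fix also a set $I$ of \emph{active dates}, which is either $\{1,2,\dots\}$ or a finite subset of it.

At each active date the state is good or bad, independently of the past. Action $a^\star$ gives Receiver $R$ in the good state and $-R$ in the bad state, and the probabilities make its mean $-\ell$. Every other action gives her $0$. Sender gets $0$ from $a^\star$ and $-L$ from every other action. At the remaining dates $\xi\ge1$ all payoffs are zero. When $I$ is finite, adding a finite clock to the state makes this a finite Markov chain. Receiver can always secure $0$, and without money or information she can do no better.

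A \emph{plan} is a possibly random payment at date $0$, followed by an obedient contract for the later dates, with finite value to Receiver. Let $w$ and $\Pi$ be its date-$0$ values to Receiver and Sender. Call it \emph{$\nu$-best} if it maximizes
\[
\Pi+\nu w=\E\sum_{\xi\ge0}\delta_S^\xi\big[\nu r^\xi t_\xi-c(t_\xi)\big]+\E\sum_{\xi\in I}\delta_S^\xi\big[v(a_\xi,\theta_\xi)+\nu r^\xi u(a_\xi,\theta_\xi)\big].
\]
Call it \emph{$\nu$-ideal} if, almost surely, it recommends $a^\star$ at all active dates and each $t_\xi$ maximizes $\nu r^\xi t-c(t)$. If $L>|\nu|r^\xi R$ for all $\xi\in I$, being ideal means maximizing every term. In that case,
\begin{equation}\label{e:ideal}
\text{if some plan is $\nu$-ideal, the $\nu$-best plans are exactly the $\nu$-ideal ones.}
\end{equation}
A plan is \emph{silent} if it always recommends $a^\star$ and says nothing else. When $\ell=0$, silence is obedient with any deterministic stream of payments of finite value.

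It remains to specify date $0$. Choose actions $a^1,a^0$ with different signal distributions. For $y\in Y(a^1)$, let $z_y$ be $1-\pi(y|a^0)/\pi(y|a^1)$, multiplied by the positive constant that makes $\max_yz_y=1$. Let $y^*$ attain this maximum.

\begin{lemma}[Opening Lemma]\label{l:opening}
Let $\lambda>0$. Suppose that for each $y\in Y(a^1)$ some $\lambda z_y$-best plan gives Receiver a value $w_y\in[0,R]$. Then payoffs in a known date-$0$ state can be chosen so that the whole game has stakes $R$ and has an optimal contract. Moreover, after almost every date-$0$ message, every optimal contract recommends $a^1$, follows each $y\in Y(a^1)$ with a $\lambda z_y$-best plan, and gives Receiver values $\hat w_y$ from these plans such that
\begin{equation}\label{e:open}
\sum_{y\in Y(a^1)}\pi(y|a^1)\,z_y\,(\hat w_y-w_y)\ge0.
\end{equation}
\end{lemma}

\noindent\textbf{Step 4: counterexamples.}
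In Cases 1--3, I build a game by Lemma \ref{l:opening} and suppose that transfers are a last resort in one of its optimal contracts. States are independent of the past. So whenever a payment is followed by an active date, Receiver knows with positive probability that the state at that date is bad. In Cases 1 and 2, every date $\xi\ge1$ is active and $L>\lambda R\max_y|z_y|$.

\smallskip\emph{Case 1: either $r\le1$ and $R>\tau(k)/(1-\delta)$, or $r=q=1$ and $R>\tau(k)$.}
Under the first alternative, use (C1) to choose $\lambda>k$ with $\tau(\lambda)<(1-\delta)R$, and set $\ell=0$. The silent plan that pays $\tau(\lambda z_yr^\xi)$ is $\lambda z_y$-ideal and has $w_y\in[0,R]$. Under the second, choose $\lambda>k$ with $\tau(\lambda)<R$, and set $\ell=\tau(\lambda)$. Every $z_y$ then equals $1$. The silent plan that always pays $\ell$ is obedient and $\lambda$-ideal, and it has $w_y=\ell$.

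By \eqref{e:ideal}, the optimal contract is $\lambda$-ideal after $y^*$. By (C2), it then pays $t_0>0$ and never pays more than $\tau(\lambda)$. On learning that the date-$1$ state is bad, an obedient Receiver expects at most
\[
-R+\frac{\tau(\lambda)-\delta\ell}{1-\delta}<0.
\]
She can secure $0$, a contradiction.

\smallskip\emph{Case 2: $r\le1$, $\tau(k)>0$, and either $r<1$ or monitoring does not identify actions.}
Let $R>0$ be arbitrary. If monitoring does not identify actions, let $a^\star$ be an action that some mixture of the others mimics. Set $\ell=0$ and $\lambda=k$, which is positive by (C1). Use silent plans that pay nothing, except for the single payment $t_0=\min\{R,\tau(k)\}$ after $y^*$. These plans are $kz_y$-ideal.

The plans in the optimal contract are therefore ideal too. If they never paid, every $\hat w_y$ would be zero, violating \eqref{e:open}. So some payment occurs with positive probability. Receiver is then, with positive probability, asked to play $a^\star$ in a state she knows to be bad. If $r<1$, ideal plans pay nothing after date $0$, so obedience gives her $-R<0$. If $a^\star$ can be mimicked, doing so gains her $R$ and leaves the signal distribution unchanged. Either way obedience fails.

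\smallskip\emph{Case 3: $r>1$, the technology is regular, and $R>\bar R$.}
Choose $a^\star\ne a'$ with $\pi(Y\setminus Y(a^\star)|a')=q$, and set $\ell=\bar R$. By dominated convergence, $P$ is right-continuous. Hence, by \eqref{e:Rbar}, there are $\lambda_0>k$ and $J\ge1$ such that
\[
x=P(\lambda_0r)-\bar R\sum_{j=1}^{J-1}\delta^j\qquad\text{satisfies}\qquad qx<R.
\]
By (C2), $\lambda_0$ can be chosen so that $\lambda_0r^jt-c(t)$ has a unique maximizer for every integer $j$. Fix $L>\lambda_0r^JR$. For an integer $N$ to be chosen, set $I=\{N+1,\dots,N+J\}$ and $\lambda=\lambda_0r^{-N}$.

The game that begins at date $N+1$ does not depend on $N$. By Lemma \ref{l:exist}, some obedient $\sigma_y$ maximizes $V+\lambda_0rz_yU$ in it. Paying $\tau(\lambda z_yr^\xi)$ at each date $\xi\le N$ and then using $\sigma_y$ is a $\lambda z_y$-best plan. Its value to Receiver is
\[
w_y=\sum_{\xi\le N}\delta^\xi\tau(\lambda_0z_yr^{\xi-N})+\delta^{N+1}U(\sigma_y)\ge0.
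\]
This tends to zero as $N\to\infty$, by (C1) and dominated convergence. Fix $N$ so that every $w_y\le R$, and apply Lemma \ref{l:opening}.

A $\lambda$-ideal plan exists. Indeed, silence with payments $\tau(\lambda r^\xi)$ is obedient from date $N+1$ by Lemma \ref{l:pension}, applied to the game in which the good and bad states are merged into one state with averaged payoffs. That game has stakes $\bar R$. At earlier dates there is nothing to gain from deviating.

So after $y^*$ the optimal contract is $\lambda$-ideal. It pays exactly $\tau(\lambda_0r^j)$ at date $N+j$, and in particular $t_N>0$. Suppose Receiver knows that the state at date $N+1$ is bad. After any signal in $Y(a^\star)$, her value from that date's payment onward is $x$. Obedience thus gives her $x-R$, while playing $a'$ gives her at least $(1-q)x$. Since $qx<R$, obedience fails.

\smallskip\emph{Case 4: the technology is not regular.}
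Let the date-$0$ payoffs be $u(a)=-R\pi(y^*|a)$ and $v(a)=-\one\{a\ne a^1\}$, and let all later payoffs be zero. Any stream of present value $R$, paid after $y^*$, induces $a^1$. For each $\lambda>0$ we have $P(\lambda)=\infty$, so there is such a stream with $t_\xi\le\tau(\lambda r^\xi)$. By (C3) it costs at most $\lambda R$. The supremum of $V$ is therefore $0$. Attaining it would require inducing $a^1$ without pay, but Receiver then strictly prefers $a^0$. So no optimal contract exists.

\medskip\noindent\textbf{Step 5: conclusion.}
If $r<1$, Case 1 (when $\tau(k)=0$) or Case 2 (otherwise) gives $R^*=0=\bar R$. The same two cases give $R^*=0$ if $r=1$ and monitoring does not identify actions. If $r=1$ and it does, Step 1 and Case 1 give the bounds in (2), and they give $R^*=\Lambda=\bar R$ when $q=1$. If $r>1$, Step 2 and Case 3 give (1), and Case 4 gives (3). Steps 1 and 2 cover stakes equal to the threshold. This proves Theorem \ref{t:threshold}.

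Under informative monitoring, it follows that $R^*=\infty$ exactly when $r=1$, monitoring identifies actions, and $\Lambda=\infty$. With $r=1$, the last condition says that $c$ is linear. Under uninformative monitoring, the left side of \eqref{e:IC} is zero. Payments can then be deleted from any obedient direct contract, so imposing a cap loses nothing. Lemma \ref{l:exist} gives an optimal contract, and it can be taken never to pay. This proves Theorem \ref{t:iff}.
\end{proof}

\section{All Optimal Contracts}

The last-resort property concerns one optimal contract. Luo (2025) obtains conclusions about all of them for independent states (his Proposition 4) and for sufficiently expensive transfers (his Proposition 8). The next result needs neither assumption and allows moral hazard. Call $a$ \emph{efficient} in state $\theta$ if it maximizes $v(\cdot,\theta)+ku(\cdot,\theta)$.

\begin{proposition}\label{p:every}
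Let $\delta_S=\delta_R$, let monitoring identify actions, and let the stakes be at most $R$, where $0<\gamma R\le\Lambda$. In every optimal contract, almost surely, $t_\xi>0$ implies that $a_\zeta$ is efficient in $\theta_\zeta$ for all $\zeta>\xi$. Consequently, if no action is efficient in two different states, transfers are a last resort in every optimal contract.
\end{proposition}

\begin{proof}
By Step 1 above, every optimal contract maximizes $S-kU$ among obedient contracts. So does its direct version from Lemma \ref{l:direct}. Suppose that, with positive probability, the original contract pays and later recommends an inefficient action. Then the direct version has an on-path history $h$ that ends with a payment $t>0$ and is followed by an inefficient action with positive probability.

After $h$, switch publicly to the spot contract with probability $\varepsilon$, and adjust $t$ so that Receiver's value at $h$ is unchanged. For small $\varepsilon>0$ the payment remains positive. The new contract is obedient, has the same $U$, and has a strictly higher $S$, a contradiction. Finally, if no action is efficient in two states, an efficient recommendation reveals the state.
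\end{proof}

\section{Many Receivers}

Now let there be finitely many Receivers $i$, and let $\Theta$, $Y$ and the action sets $A_i$ be standard Borel spaces. In each period, Sender sees the state $\theta$ and privately sends each Receiver a message that includes a recommendation. The Receivers choose a profile $a$. The signal $y$ and the next state are drawn jointly from a kernel $Q(\cdot|\theta,a)$. Sender sees $y$, Receiver $i$ sees some function of $y$, and Sender pays each Receiver privately.

Stage payoffs are $u_i(a,\theta)+t_i$ and $v(a,\theta)-\sum_ik_it_i$, with $u_i$ and $v$ bounded and measurable. Everyone discounts at $\delta$. A contract may condition on everything Sender has seen or done. It is obedient if following the recommendations is a Nash equilibrium among the Receivers.

Assume the analogue of \eqref{e:score}. For each $i$ there is a measurable score $\phi_i(\theta,a,y)\in[-B,B]$ whose mean in state $\theta$ is zero if $a$ is played, and at most $-1$ if $i$ alone deviates from $a$. With finite spaces this is identification of $i$'s action, for each state and each profile of the others. With observed actions it always holds: let $\phi_i$ be $-1$ if $i$ disobeys and $0$ otherwise.

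\begin{theorem}\label{t:many}
For every obedient contract with bounded payments, there are another such contract and random dates $T_i\le\infty$ such that:
\begin{enumerate}
\item the law of the path of states, actions and signals is unchanged, as is every player's expected payoff;
\item Receiver $i$ is paid nothing before $T_i$;
\item at every date from $T_i$ on, before acting, Receiver $i$ is told the current state, all current recommendations, and all past states, recommendations and signals.
\end{enumerate}
\end{theorem}

Thus making transfers a last resort restricts neither outcomes nor payoffs. The state is revealed even in the period of the first payment, which Luo's theorem does not guarantee. The price is a larger bound on payments.

\begin{proof}
Normalize each $u_i$ to lie in $[0,\bar u]$, and let the original payments lie in $[0,C]$. Take $B,C>0$, and put $K=(\bar u+C)/(1-\delta)$ and $H=KB/(1-\delta)$.

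Sender runs the original contract but treats its payments $t_{i,\xi}$ as notional. He reports each of them to Receiver $i$ with her next message, and he credits it to an account with balance
\[
Z_{i,\xi}=\sum_{\zeta<\xi}\delta^{\zeta-\xi}t_{i,\zeta}.
\]
Let $T_i$ be the first date with $Z_{i,\xi}\ge H$. From $T_i$ on, he appends to her message the entire history of the original contract, including the current state and messages. He also pays her
\[
t'_{i,\xi}=t_{i,\xi}+K\big[B+\phi_i(\theta_\xi,a_\xi,y_\xi)\big]+(Z_{i,\xi}-H)\one\{\xi=T_i\},
\]
where $a_\xi$ is the recommended profile. These payments are nonnegative, and they are bounded because $Z_{i,T_i}\le(H+C)/\delta$.

A positive balance grows geometrically, so $T_i=\infty$ only if all of $i$'s notional payments are zero. Hence, on every path,
\begin{equation}\label{e:escrow}
\sum_{\xi\ge0}\delta^\xi t'_{i,\xi}=\sum_{\xi\ge0}\delta^\xi t_{i,\xi}+K\sum_{\xi\ge T_i}\delta^\xi\phi_i(\theta_\xi,a_\xi,y_\xi).
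\end{equation}
Under obedience the scores have mean zero. This gives (1)--(3).

It remains to check obedience. Fix a strategy of Receiver $i$, and let the others obey. Let $G_\xi$ be her payoff from following this strategy before date $\max\{T_i,\xi\}$ and obeying from then on. The strategies behind $G_\xi$ and $G_{\xi+1}$ differ only when $T_i\le\xi$ and she would disobey at $\xi$.

On that event, use \eqref{e:escrow} and measure payoffs in date-$\xi$ units. The deviation raises her discounted sum of $u_i+t_i$ by at most $K$, since this sum lies in $[0,K]$. It lowers the expected current score term by at least $K$. Later scores have mean zero either way. So $G_{\xi+1}\le G_\xi$. Payoffs are bounded, so $G_\xi$ converges to the payoff of her strategy, which is therefore at most $G_0$.

The strategy behind $G_0$ obeys from $T_i$ on. Before $T_i$ she has exactly the information she had in the original contract, and $T_i$ is determined by that information. This strategy was therefore available in the original contract. By \eqref{e:escrow} it earned the same payoff there, so it does no better than obedience.
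\end{proof}

\section{Discussion}

That transfers are a last resort does not depend on observed actions, on an exogenous state, or on there being one Receiver. It depends on Sender's ability to postpone money at no cost and to make every deviation put that money at risk. When he lacks either ability, there are games in which he must pay and keep secrets at the same time.

Three questions remain. Theorem \ref{t:threshold} gives the exact value of $R^*$ except when discounting is equal, monitoring is imperfect but identifies actions, and $0<\Lambda<\infty$. There I have only the bounds in part (2). Theorem \ref{t:many} transforms any optimal contract with bounded payments, but it does not assert that one exists in that generality. Finally, I have not treated costly information, which Luo (2025) also raises.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
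\item Ball, I. (2023). Dynamic information provision: Rewarding the past and guiding the future. \emph{Econometrica} 91, 1363--1391.
\item Becker, G. and G. Stigler (1974). Law enforcement, malfeasance, and compensation of enforcers. \emph{Journal of Legal Studies} 3, 1--18.
\item Castiglioni, M. and J. Chen (2024). Hiring for an uncertain task: Joint design of information and contracts. arXiv:2407.05459.
\item Clementi, G. L. and H. Hopenhayn (2006). A theory of financing constraints and firm dynamics. \emph{Quarterly Journal of Economics} 121, 229--265.
\item Cr\'emer, J. and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica} 56, 1247--1257.
\item Ely, J. and M. Szydlowski (2020). Moving the goalposts. \emph{Journal of Political Economy} 128, 468--506.
\item Hermalin, B. and M. Katz (1991). Moral hazard and verifiability: The effects of renegotiation in agency. \emph{Econometrica} 59, 1735--1753.
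\item Holmstr\"om, B. (1979). Moral hazard and observability. \emph{Bell Journal of Economics} 10, 74--91.
\item Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.
\item Lazear, E. (1979). Why is there mandatory retirement? \emph{Journal of Political Economy} 87, 1261--1284.
\item Luo, D. (2025). Paying and persuading. arXiv:2503.06007. Numbering follows the revised version.
\item Marcet, A. and R. Marimon (2019). Recursive contracts. \emph{Econometrica} 87, 1589--1631.
\item Myerson, R. (1986). Multistage games with communication. \emph{Econometrica} 54, 323--358.
\item Opp, M. and J. Zhu (2015). Impatience versus incentives. \emph{Econometrica} 83, 1601--1617.
\item Rahman, D. (2012). But who will monitor the monitor? \emph{American Economic Review} 102, 2767--2797.
\item Ray, D. (2002). The time structure of self-enforcing agreements. \emph{Econometrica} 70, 547--582.
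\item Zhao, W., C. Mezzetti, L. Renou and T. Tomala (2024). Contracting over persistent information. \emph{Theoretical Economics} 19, 917--974.
\end{list}

\section*{Appendix A: Omitted Proofs}

\subsection*{PROOF OF LEMMA \ref{l:direct}}

\begin{proof}
Obedience clearly implies \eqref{e:IC}. For the converse, note that a Receiver who has not been caught is always at an on-path public history, and her belief there does not depend on her past actions. By backward induction, \eqref{e:IC} rules out every strategy that obeys from some fixed date on. Since $u$ is bounded and payments are nonnegative, the payoff of any strategy is at most the lower limit of the payoffs from following it until date $N$ and then obeying. So no strategy is profitable.

Now take any obedient contract, and let $h^\xi=(a_0,y_0,\dots,a_{\xi-1},y_{\xi-1})$. The direct contract draws $a_\xi$ from its original conditional law given $(h^\xi,\theta_\xi)$ and pays $\E[t_\xi\mid h^{\xi+1}]$. The next state depends on the past only through the current state. By induction, the law of $(h^{\xi+1},\theta_\xi)$ is therefore preserved. This preserves $U$, and $V$ does not fall by Jensen's inequality.

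Fix an on-path $n=(h^\xi,a)$ and an action $a'$. In the original contract, Receiver could play $a'$ whenever the recommendations and signals so far equal $n$. She could then obey if not caught, and otherwise follow the fixed sequence of actions that attains $\underline w(n)$. The signal is independent of everything earlier given the action. So this strategy yields $w(n,y)$ on average after each $y\in Y(a)$, and at least $\underline w(n)$ after any other $y$. It was unprofitable, which gives \eqref{e:IC} for the direct contract.
\end{proof}

\subsection*{PROOF OF LEMMA \ref{l:exist}}

\begin{proof}
For $\lambda>0$, (C2) gives $\lambda r^\xi t-c(t)\le\lambda r^\xi\tau(\lambda r^\xi)$. Equivalently,
\begin{equation}\label{e:young}
\delta^\xi t\le\delta^\xi\tau(\lambda r^\xi)+\delta_S^\xi c(t)/\lambda.
\end{equation}
Let $D=\E\sum_\xi\delta_S^\xi c(t_\xi)$. Summing \eqref{e:young} with $\lambda>2|\nu|$ shows that $V+\nu U$ is at most a constant minus $D/2$. The contract that neither pays nor informs is obedient, so the supremum of $V+\nu U$ is finite. By Lemma \ref{l:direct}, there is a maximizing sequence of direct contracts $\sigma_m$, and along it $D$ is bounded by some $\bar D$.

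Pass to a subsequence along which all recommendation probabilities converge and all payments converge in $[0,\infty]$. Let $h$ be a history ending with the date-$\xi$ signal, with probability $p_m(h)\to p(h)$ and payment $t_m(h)$. For every $\lambda>0$, \eqref{e:young} gives
\[
\delta^\xi p_m(h)t_m(h)\le\delta^\xi p_m(h)\tau(\lambda r^\xi)+\frac{\bar D}{\lambda},
\qquad
\E_{\sigma_m}\sum_{\xi\ge N}\delta^\xi t_\xi\le\sum_{\xi\ge N}\delta^\xi\tau(\lambda r^\xi)+\frac{\bar D}{\lambda}.
\]
By the first inequality, the limiting payment is finite if $p(h)>0$. If $p(h)=0$, then $p_m(h)t_m(h)\to0$, and I set the limiting payment to zero. By the second inequality, the tails are uniformly small: choose $\lambda$ large and then $N$ large.

It follows that $U$ and each $\E t_\xi$ converge to their values in the limiting direct contract. So do both sides of \eqref{e:IC} at every history that is on path in the limit. The limit is thus obedient. By Fatou's lemma and lower semicontinuity of $c$, its $V$ is at least $\limsup_mV(\sigma_m)$. Hence it maximizes $V+\nu U$.

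With $\nu=0$, the same argument shows that the sequences $(\E t_\xi)_\xi$ of optimal direct contracts form a compact subset of $\mathbb R^{\mathbb N}$. By Lemma \ref{l:direct}, these are the sequences of all optimal contracts. Minimizing one coordinate after another gives nested nonempty compact sets. Their intersection contains the lexicographic minimum.
\end{proof}

\subsection*{PROOF OF LEMMA \ref{l:promotion}}

\begin{proof}
Subtracting $\max_au(a,\theta)$ from $u$ shifts $U$ and $S$ by constants and does not affect incentives. So assume $-R\le u\le0$. Take $\phi$ and $B$ from \eqref{e:score}, except that if $q=1$, take $\phi=0$ and $B=0$.

\medskip\noindent\emph{The spot contract.}
In each period, the spot contract reveals $\theta$, recommends a maximizer $a$ of $v(\cdot,\theta)+ku(\cdot,\theta)$, and pays
\begin{equation}\label{e:spot}
R\big[B+\phi(a,y)\big]-u(a,\theta)\ \in\ \big[0,(2B+1)R\big].
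\end{equation}
From any belief, it attains the largest possible surplus and gives Receiver $\bar w=BR/(1-\delta)$. It is also obedient. If $q<1$, a deviation gains at most $R$ and lowers the mean of \eqref{e:spot} by at least $R$. Being caught only adds to the loss, since it replaces a nonnegative value with a nonpositive one. If $q=1$, obedience gives $0$ and a deviation gives at most $0$.

If $U(\sigma)>\bar w$, let $\sigma'$ be the spot contract. Otherwise, I rebuild $\sigma$ one period at a time.

\medskip\noindent\textbf{Claim.}
\emph{From any prior, an obedient contract with $U\le\bar w$ can be replaced by a simple obedient contract with the same $U$ and weakly higher $S$, in which each on-path outcome of the first period is of one of two kinds:
\begin{enumerate}[label=(\roman*)]
\item no payment, followed by an obedient contract with $U\le\bar w$;
\item a payment of at most $\gamma R$, followed by the spot contract.
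\end{enumerate}}

By Lemma \ref{l:direct}, assume the contract is direct. Let $w_a$ be Receiver's value on hearing the first recommendation $a$. The mean of $w_a$ is at most $\bar w$. So there are targets $w'_a\in[\min\{w_a,\bar w\},\bar w]$ with the same mean. I keep the first recommendation and deliver $w'_a$ after each $a$.

If $w_a>\bar w$, pay as in \eqref{e:spot}, with $\E[u(a,\theta)\mid a]$ in place of $u(a,\theta)$, and continue with the spot contract. This is obedient by the same argument as above. It gives Receiver $\bar w=w'_a$ and does not lower the surplus.

Suppose instead that $w_a\le\bar w$. For $y\in Y(a)$, let $x(y)$ be Receiver's value from the payment onward, and let $S_y$ be the continuation surplus. Each $x(y)$ is at least the value $\underline w$ of being caught. I first compress the spread of $x$, and then postpone whatever payments can be postponed.

\medskip\noindent\emph{Compressing the values.}
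List $Y(a)$ as $y_1,\dots,y_m$ so that $x$ is nondecreasing. Define the gaps $d_1=x(y_1)-\underline w$ and $d_i=x(y_i)-x(y_{i-1})$ for $i>1$. The coefficients in \eqref{e:IC} sum to zero, so these constraints take the form $Gd\ge g$. The entries of $g$ lie in $[-R,R]$, and $G$ belongs to a finite list of matrices determined by $\pi$.

The polyhedron $\{d\ge0:Gd\ge g\}$ contains no line. Each of its points is therefore a convex combination of its vertices plus a recession direction, and its recession directions are nonnegative. Each vertex solves a nonsingular square system, drawn from a finite list, whose right side has entries in $[-R,R]$. Hence the polyhedron contains a point $d'\le d$ with $\sum_id'_i\le\gamma_1R$, where $\gamma_1$ depends only on $\pi$.

Put $x'(y_i)=\underline w+d'_1+\dots+d'_i+\kappa$, where $\kappa\ge0$ gives $x'$ the same mean as $x$ under $\pi(\cdot|a)$. Adding a nonnegative constant on $Y(a)$ preserves \eqref{e:IC}. Thus $x'$ satisfies \eqref{e:IC}, its spread is at most $\gamma_1R$, and both $x'$ and $x-x'$ are nondecreasing in $i$. If $q=1$, then \eqref{e:IC} involves only the mean of $x$. In that case take $x'$ constant and $\gamma_1=0$.

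\medskip\noindent\emph{Compression does not lower the surplus.}
Let $\hat S$ be the concave envelope of the points $(x(y),S_y)$. Since $x-x'$ is nondecreasing with mean zero, $x'$ takes values in $[x(y_1),x(y_m)]$. All signals in $Y(a)$ lead to the same belief about the state. So after $y$, a public lottery over the old payments and continuations can deliver the value $x'(y)$ with surplus $\hat S(x'(y))$.

Choose supergradients $\beta(y_i)$ of $\hat S$ at $x'(y_i)$ that are nonincreasing in $i$. Taking expectations under $\pi(\cdot|a)$,
\[
\E S_y\le\E\hat S(x)\le\E\hat S(x')+\E\big[\beta\,(x-x')\big]\le\E\hat S(x').
\]
The last step holds because $x-x'$ has mean zero, and a nonincreasing and a nondecreasing function of $i$ have nonpositive covariance.

\medskip\noindent\emph{Postponing payments.}
Add $w'_a-w_a\ge0$ to the payment after every $y\in Y(a)$, and call the resulting values $x''(y)$. They satisfy \eqref{e:IC}. Their mean is $w'_a-\E[u(a,\theta)\mid a]\le\bar w+R$, so $x''\le\bar w+(1+\gamma_1)R$.

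If $x''(y)\ge\delta\bar w$, replace what follows $y$ with the payment $x''(y)-\delta\bar w\le(B+1+\gamma_1)R$ and the spot contract. Otherwise, pay nothing now, run the lottery at the start of the next period, and add the postponed payment, divided by $\delta$, to that period's payment. This continuation is obedient and has value $x''(y)/\delta<\bar w$. Neither operation changes $x''(y)$ or lowers the surplus. This proves the Claim with $\gamma=2B+1+\gamma_1$, which equals $1$ if $q=1$.

\medskip\noindent\emph{Iteration.}
Apply the Claim to $\sigma$, then to every continuation of kind (i), and so on. Let $\sigma^N$ be the contract after $N$ rounds. It is obedient, with $U(\sigma^N)=U(\sigma)$ and $S(\sigma^N)\ge S(\sigma)$. Later rounds do not change its first $N$ periods. These periods therefore define a simple contract $\sigma'$. Its payments are at most $\gamma R$, and every positive payment is followed by the spot contract.

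Receiver's on-path values at the start of date $N$ in $\sigma^N$ lie in $[-R/(1-\delta),\bar w]$. Her values in $\sigma'$ are also uniformly bounded. So at each fixed on-path history, her value in $\sigma^N$ converges to her value in $\sigma'$. Hence $\sigma'$ satisfies \eqref{e:IC} and $U(\sigma')=U(\sigma)$. Since $u$ and $v$ are bounded, $S(\sigma')=\lim_NS(\sigma^N)\ge S(\sigma)$.
\end{proof}

\subsection*{PROOF OF LEMMA \ref{l:opening}}

\begin{proof}
Let $\Pi_y$ be Sender's value from the given plan for $y$, and put $V^*=\sum_{y\in Y(a^1)}\pi(y|a^1)\Pi_y$. Choose $L_0>-V^*$. In the date-$0$ state $o$, set
\[
u(a,o)=-\sum_{y\in Y(a^1)}\pi(y|a)w_y\ \in[-R,0],\qquad v(a,o)=-L_0\one\{a\ne a^1\}.
\]
Consider the contract that recommends $a^1$ and then follows the given plan for $y$. Being caught is worth $0$ to Receiver, so every date-$0$ action gives her a total of $0$. This contract is therefore obedient, and it gives Sender $V^*$.

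Now take any obedient contract and condition on its date-$0$ message. If the recommendation is not $a^1$, Sender gets at most $-L_0<V^*$. If it is $a^1$, each $y\in Y(a^1)$ is followed by a plan, with values $\hat w_y$ and $\hat\Pi_y$. In the rest of the proof, sums run over $Y(a^1)$.

Obedience gives Receiver $\sum_y\pi(y|a^1)(\hat w_y-w_y)$. She could instead play $a^0$, obey afterward if not caught, and secure $0$ if caught. That gives her at least $\sum_y\pi(y|a^0)(\hat w_y-w_y)$. Comparing the two yields \eqref{e:open}. Sender's conditional payoff is then
\[
\sum_y\pi(y|a^1)\hat\Pi_y
\ \le\ \sum_y\pi(y|a^1)\big[\hat\Pi_y+\lambda z_y(\hat w_y-w_y)\big]
\ \le\ V^*,
\]
where the second inequality holds because the given plans are $\lambda z_y$-best. So $V^*$ is the optimal value. An optimal contract must attain it after almost every message. This requires that $a^1$ be recommended and that the plan after each $y$ be $\lambda z_y$-best.
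\end{proof}

\end{document}
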